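\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\def\Wh{\mathrm{Wh}}
\def\lam{\lambda}

\begin{document}
\setcounter{section}{-1}

\title[Poles of matrix integrals and measure preserving words]
{Poles of classical matrix integrals and measure preserving words in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second moment of the trace of a word in Haar distributed unitary or orthogonal matrices is a rational function of the matrix size. Its leading coefficient at the leftmost possible pole is expressed in terms of Martin invariants of graphs derived from the Whitehead graph of the word. Under two combinatorial conditions the terms of this expression cannot cancel. As an application, we study the open question whether a word that induces the Haar measure on all unitary, orthogonal or symplectic groups is primitive. The answer is shown to be affirmative for a class of words of arbitrary rank, which contains almost every word in which the generators occur equally often. The question is not settled for all words.
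\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper computes an extreme pole of a matrix integral attached to a word in a free group, and uses it to prove that the word does not preserve Haar measure. The graphical expansion of the integral has terms of both signs. We show that, for a large class of words, only terms of one sign survive at this pole.

Let $F_r$ be the free group on $x_1,\dots,x_r$, and let $G$ be a compact group. A word $w\in F_r$ defines a map $G^r\to G$. We say that $w$ is \emph{measure preserving} on $G$ if this map carries Haar measure to Haar measure. A \emph{primitive} word, that is, a member of a basis of $F_r$, is measure preserving on every $G$. Puder and Parzanchevski \cite{PP} proved that the symmetric groups detect the converse. For the general linear groups over a fixed finite field, the converse in $F_2$ is proved in \cite{EPS}. Whether it holds for the unitary groups $U(N)$, the orthogonal groups $O(N)$, or the compact symplectic groups $Sp(N)$ is a well-known open question; see \cite[\S 1.3]{PS}.

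Let $w$ be cyclically reduced, let $n_x$ be the number of occurrences of $x^{\pm1}$ in $w$, and suppose that $n=\max_x n_x\ge2$. We call a generator that occurs in $w$ \emph{frequent} if $n_x=n$, and \emph{rare} otherwise. Let $s$ be the number of frequent generators. For $N\ge n$ the integrals
\begin{equation}
\label{eq:introint}
R_w^{(1)}(N)=\int_{U(N)^r}|\tr w|^2\,d\mu,\qquad
R_w^{(2)}(N)=\int_{O(N)^r}(\tr w)^2\,d\mu
\end{equation}
are rational functions of $N$. Each takes the value $1$ when $w$ is measure preserving on the group in question. For $\alpha=1,2$ we put
\begin{equation}
\label{eq:notation}
[N]_d=\prod_{i=0}^{d-1}(N+\alpha i),\qquad N_0=-\alpha(n-1).
\end{equation}
Our main formula, for $s\ge2$, is
\begin{equation}
\label{eq:intromain}
R_w^{(\alpha)}(N)=\frac{c_\alpha(w)+O(N-N_0)}{([N]_n)^{s-1}}
\qquad(N\to N_0).
\end{equation}
The number $c_\alpha(w)$ is an explicit linear combination of \emph{Martin invariants} of graphs obtained from the Whitehead graph $\Wh(w)$. When $s=1$ there is no pole. The same number then measures the failure of the rational function to give the integral at $N=n-1$:
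\begin{equation}
\label{eq:introjump}
R_w^{(1)}(n-1)-\int_{U(n-1)^r}|\tr w|^2\,d\mu=c_1(w).
\end{equation}

Both formulas hold without further assumptions on $w$. We prove that $c_\alpha(w)\ne0$ under the following two conditions.
\begin{itemize}
\item[(A)] No two cyclically consecutive letters of $w$ are both rare.
\item[(B)] Every edge cut of $\Wh(w)$ that separates two frequent vertices has at least $n$ edges.
\end{itemize}
Consequently a word satisfying (A) and (B) cannot be measure preserving on all unitary groups. If $s\ge2$, then it is measure preserving on at most finitely many of the groups $U(N)$, $SU(N)$, $O(N)$, $SO(N)$ and $Sp(N)$.

There is no bound on the rank or on $n$ in this result. Call a word \emph{balanced} if all $r$ generators occur in it equally often. For every $r\ge2$, the result applies to all but an exponentially small proportion of the balanced words. It also answers the unitary question for every word of minimal length in its $\Aut(F_r)$-orbit in which one generator occupies at least one of any two consecutive positions.

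The method resembles that of Mulase and Yu \cite{MY}. They expand an integral over a group algebra in ribbon or M\"obius graphs, evaluate the contribution of a graph by a local move, and compare the result with the decomposition of the algebra into simple factors. In this way they obtain the formulas of Frobenius, Schur and Mednykh, which describe the measure induced by a surface word. For a general word, the integration over a generator $x$ inserts an element of the group algebra of the symmetric group on $n_x$ letters. Its components in the simple factors have poles at different values of $N$, and at $N_0$ only the trivial factor is singular. The contribution of that factor is a Gaussian integral, which we evaluate by a local move that removes a vertex. As in \cite{MY}, the complex and the real cases run in parallel.

The earlier work on our question concerns the behavior as $N\to\infty$. Magee and Puder \cite{MP1,MP2} expanded integrals such as (\ref{eq:introint}) in terms of surfaces. The coefficients are $L^2$-Euler characteristics, which can cancel. Brodsky \cite{Br} and Ta Shma \cite{TS} bound the deviation from Haar measure from above, whereas the question asks for a bound from below. Puder and Shomroni \cite{PS} conjecture the exact rate of decay in terms of stable square length. They point out that their conjecture, combined with a theorem of Wilton \cite{Wi}, would answer the question. Of course, a word whose exponent sums have greatest common divisor different from $1$ is already detected by $U(1)$. Our result does not depend on such an obstruction, and it includes almost all balanced words whose exponent sums are all equal to $1$.

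The graph invariant we use goes back to Martin \cite{Ma}. For undirected regular graphs it is, up to normalization, the invariant of Panzer and Yeats \cite{PY}, to whom its recursion and the criterion for its positivity are due. Regular Whitehead graphs of high edge connectivity were used by Kim and Oum \cite{KO} to construct surface subgroups. What is new here is the identification of the Martin invariant with a Laurent coefficient of a word measure, and the resulting non-vanishing theorem.

We should say where the method stops. If (A) fails, then the terms of $c_\alpha(w)$ can have different signs. If (A) holds and (B) fails, then $c_\alpha(w)=0$. The general question therefore remains open. In particular, the balanced words have the full exponential growth rate, but they are not generic among all words.

In Section~\ref{sect:graph} we collect the graph theory that is needed. The unitary integral is computed in Section~\ref{sect:unitary}, and the orthogonal and symplectic integrals in Section~\ref{sect:real}. The applications to measure preserving words are given in Section~\ref{sect:words}.

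\section{Eulerian graphs and Whitehead graphs}
\label{sect:graph}

All graphs are finite. They may be disconnected and may have loops and multiple edges. We treat two kinds of graphs simultaneously.

\begin{Def}
An \emph{Eulerian graph of type} $\alpha=1$ is a directed graph in which every vertex has as many incoming as outgoing half-edges. One of type $\alpha=2$ is an undirected graph in which every vertex has even degree. The \emph{order} of a vertex is half the number of its half-edges. A \emph{transition} at a vertex is a partition of its half-edges into pairs. For $\alpha=1$ we require each pair to consist of one incoming and one outgoing half-edge.
\end{Def}

A vertex of order $d$ has $t_d=\prod_{i=0}^{d-1}(1+\alpha i)$ transitions. A \emph{transition system} $\sigma=(\sigma_v)$ on an Eulerian graph $D$ is a choice of a transition at every vertex. It decomposes the edges into closed trails, and we denote their number by $f(\sigma)$. These trails play the role of the faces of a ribbon graph for $\alpha=1$, and of a M\"obius graph for $\alpha=2$. We define
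\begin{equation}
\label{eq:Z}
Z_D(N)=\sum_\sigma N^{f(\sigma)}.
\end{equation}
By Wick's formula, (\ref{eq:Z}) is the graphical expansion of the integral $\int\prod_{uv}\langle z_u,z_v\rangle$. Here the product is over the edges, and the $z_v$ are independent standard Gaussian vectors in $\mathbb{C}^N$ or $\mathbb{R}^N$, respectively.

Suppose that a vertex $v$ carries no loop, and let $\tau$ be a transition at $v$. The graph $D_\tau$ obtained by \emph{splitting off} $v$ is formed by deleting $v$ and joining the two edges of each pair of $\tau$ into one edge. It is Eulerian of the same type, and the other vertices keep their orders.

\begin{lem}
\label{lem:moves}
Let $v$ be a vertex of order $d$.
\begin{enumerate}
\item If $D'$ is obtained by deleting a loop at $v$, then $Z_D=(N+\alpha(d-1))Z_{D'}$.
\item If $v$ carries no loop, then $Z_D=\sum_\tau Z_{D_\tau}$, where $\tau$ runs over the transitions at $v$.
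\end{enumerate}
In particular, $Z_D=[N]_d$ if $D$ consists of one vertex and $d$ loops.
\end{lem}

\begin{proof}
A transition system of $D$ arises from a unique transition system of $D'$ in one of two ways. Either the two ends of the loop are paired with each other, which adds one closed trail, or the loop is inserted into one of the $d-1$ pairs at $v$. For each pair there are $\alpha$ ways to insert it, and the number of trails does not change. This proves (1). For (2), we sort the transition systems according to their transition at $v$.
\end{proof}

We call a non-empty Eulerian graph \emph{$n$-regular} if all its vertices have order $n$. The notation (\ref{eq:notation}) is in force.

\begin{lem}
\label{lem:martin}
If $D$ is $n$-regular, then $Z_D(N)/[N]_n$ is a polynomial. Its value $m(D)$ at $N_0$ is a non-negative integer, and is determined by the following rules.
\begin{enumerate}
\item If $D$ has one vertex, then $m(D)=1$.
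\item If $D$ has at least two vertices and a loop, then $m(D)=0$.
\item If $D$ has no loop, then $m(D)=\sum_\tau m(D_\tau)$, where $\tau$ runs over the transitions at any one vertex.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of vertices. The case of one vertex is contained in Lemma~\ref{lem:moves}. Otherwise, choose a vertex $v$, and let $D'$ be the result of deleting the $\ell\ge0$ loops at $v$. Then
$$
Z_D=\prod_{i=n-\ell}^{n-1}(N+\alpha i)\;\sum_\tau Z_{D'_\tau}.
$$
Every $D'_\tau$ is $n$-regular and has fewer vertices than $D$, so $Z_{D'_\tau}$ is divisible by $[N]_n$. The product in front equals $1$ if $\ell=0$, and vanishes at $N_0$ if $\ell>0$. All the assertions follow.
\end{proof}

We call $m(D)$ the \emph{Martin invariant} of $D$. For a set $X$ of vertices, let $\partial X$ be the number of edges with exactly one end in $X$, regardless of direction. For distinct vertices $u$ and $u'$, let $\lam_D(u,u')$ be the minimum of $\partial X$ over all $X$ that contain $u$ but not $u'$. In type $1$, half of the edges of a cut point in each direction, so $\lam_D$ is twice the usual local arc connectivity. We need the following classical theorem. It is due to Lov\'asz \cite{Lo} for $\alpha=2$, and to Frank \cite{Fr} and Jackson \cite{Ja} for $\alpha=1$.

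\begin{thm}[Splitting theorem]
\label{thm:split}
Let $v$ be a vertex without loops in an Eulerian graph $D$. There is a transition $\tau$ at $v$ such that $\lam_{D_\tau}(u,u')=\lam_D(u,u')$ for all distinct vertices $u,u'$ other than $v$.
\end{thm}

Splitting off a vertex never increases a cut. Indeed, if a new edge crosses a cut, then so does one of the two edges it replaces, on whichever side $v$ is placed.

\begin{prop}
\label{prop:positive}
An $n$-regular graph $D$ has $m(D)>0$ if and only if $\lam_D(u,u')\ge2n$ for all distinct vertices $u$ and $u'$.
\end{prop}

\begin{proof}
We again use induction on the number of vertices, the case of one vertex being trivial. Let $D$ have at least two vertices.

If the inequalities hold, then $\partial\{v\}\ge2n$ for every $v$, so $D$ has no loop. By Theorem~\ref{thm:split}, some $D_\tau$ also satisfies the inequalities. Hence $m(D)\ge m(D_\tau)>0$.

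Conversely, suppose that $\partial X<2n$ for a non-empty proper subset $X$. If $D$ has a loop, then $m(D)=0$. If not, then $X$ has at least two vertices. Split off a vertex $v\in X$. In every $D_\tau$, the set $X\setminus\{v\}$ defines a cut with fewer than $2n$ edges. Thus all $m(D_\tau)$ vanish, and so does $m(D)$.
\end{proof}

Now let $w$ be a non-trivial cyclically reduced word of length $L$. Generators that do not occur in $w$ have no effect on our integrals and are discarded.

\begin{Def}
The \emph{Whitehead graph} $\Wh(w)$ has the letters $x$ and $x^{-1}$ as its vertices. It has one edge joining $a$ and $b^{-1}$ for each of the $L$ cyclically consecutive pairs $ab$ in $w$. The Eulerian graph $D(w)$ is obtained by replacing each edge by two parallel edges. In type $1$ these are given opposite directions.
\end{Def}

The vertices $x$ and $x^{-1}$ both have order $n_x$ in $D(w)$. We call them frequent or rare according as $x$ is. Condition (A) says that no edge of $D(w)$ joins two rare vertices. Condition (B) says that $\lam_{D(w)}(u,u')\ge2n$ for all distinct frequent vertices $u$ and $u'$.

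\section{Integrals over the unitary group}
\label{sect:unitary}

In this section $\alpha=1$. For a partition $\lam$ of $d$, let $P_\lam$ be the identity element of the corresponding simple factor of the group algebra $\mathbb{C}[\mathfrak{S}_d]$, and put $C_\lam(N)=\prod_{(i,j)\in\lam}(N+j-i)$. We define
\begin{equation}
\label{eq:Wg}
W_d(N)=\sum_{\lam\vdash d}\frac{P_\lam}{C_\lam(N)},
\end{equation}
and write $W_d(\sigma,\tau;N)$ for the coefficient of $\sigma^{-1}\tau$ in this element. The Weingarten formula of Collins and \'Sniady \cite{CS} states that, for $N\ge d$,
\begin{equation}
\label{eq:weingarten}
\int_{U(N)}\prod_{a=1}^d U_{i_aj_a}\overline{U_{i'_aj'_a}}\;d\mu
=\sum_{\sigma,\tau\in\mathfrak{S}_d}W_d(\sigma,\tau;N)
\prod_{a=1}^d\delta_{j_a,j'_{\sigma(a)}}\delta_{i_a,i'_{\tau(a)}}.
\end{equation}
It also holds for $N<d$, provided that the sum (\ref{eq:Wg}) is restricted to partitions with at most $N$ rows.

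The pair of words $w$, $w^{-1}$ contains $n_x$ letters $x$ and $n_x$ letters $x^{-1}$. Each of these letters accounts for one half-edge of $D(w)$ at the vertex $x$ and one at the vertex $x^{-1}$. After numbering the letters, we can regard the transitions at both vertices as elements of $\mathfrak{S}_{n_x}$. The following expansion is standard (cf.~\cite{MP1}).

\begin{lem}
\label{lem:expansion}
For $N\ge n$, the integral of $|\tr w|^2$ over $U(N)^r$ is the value of the rational function
\begin{equation}
\label{eq:expansion}
R_w^{(1)}(N)=\sum_\sigma N^{f(\sigma)}\prod_x W_{n_x}(\sigma_x,\sigma_{x^{-1}};N),
\end{equation}
where $\sigma$ runs over the transition systems of $D(w)$. For $N<n$, the integral is given by the same expression, with (\ref{eq:Wg}) restricted to partitions with at most $N$ rows.
\end{lem}

\begin{proof}
Expand $|\tr w|^2=\tr w\cdot\tr w^{-1}$ in matrix entries. Each summation index is the column index of a letter $a$ and the row index of the next letter $b$. We identify it with the directed edge from $a$ to $b^{-1}$. A pair $ab$ in $w$ and the corresponding pair $b^{-1}a^{-1}$ in $w^{-1}$ give opposite edges, so we obtain exactly $D(w)$.

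Let $U$ be the matrix substituted for $x$, and recall that $(U^{-1})_{ij}=\overline{U_{ji}}$. At the vertex $x$, the outgoing edges are the column indices of the entries of $U$, and the incoming edges are the column indices of the entries of $\overline U$. At the vertex $x^{-1}$ we find the row indices in the same way. Hence the two permutations in (\ref{eq:weingarten}) are transitions at $x$ and at $x^{-1}$. The Kronecker symbols force the indices to be constant along each closed trail, and summing over the indices gives $N^{f(\sigma)}$.
\end{proof}

We use only two properties of the kernel. They are stated with the parameter $\alpha$, because they will be needed again in Section~\ref{sect:real}.

\begin{lem}
\label{lem:kernel}
For all $\sigma$ and $\tau$, the following hold.
\begin{enumerate}
\item The function $W_n(\sigma,\tau;N)-1/(t_n[N]_n)$ is regular at $N_0$.
\item If $d<n$, then $W_d(\sigma,\tau;N)$ is regular at $N_0$, and $(-1)^dW_d(\sigma,\tau;N_0)>0$.
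\end{enumerate}
\end{lem}

\begin{proof}
If $\lam$ has at most $n$ boxes, then $C_\lam(1-n)=0$ only for $\lam=(n)$. For this partition, $C_\lam(N)=[N]_n$, and every coefficient of $P_\lam$ is $1/n!=1/t_n$. This proves (1) and the regularity in (2).

Let $J_i=\sum_{k<i}(k\;i)$ be the Jucys--Murphy elements. They commute, and $\prod_{i=1}^d(N+J_i)$ acts on the simple factor $\lam$ as the scalar $C_\lam(N)$ \cite{Ju}. Therefore
$$
(-1)^dW_d(N_0)=\prod_{i=1}^d(|N_0|-J_i)^{-1}
=\prod_{i=1}^d\sum_{k\ge0}\frac{J_i^k}{|N_0|^{k+1}}.
$$
The series converge, because the coefficients of $J_i$ are non-negative and have sum $i-1<|N_0|$. All the terms have non-negative coefficients. Every permutation occurs in $\prod_i(1+J_i)$, so every coefficient of the product is positive.
\end{proof}

Let $\rho$ be a choice of transitions at the rare vertices of $D(w)$ only. If we follow the edges through the rare vertices according to $\rho$, we obtain some closed trails that never meet a frequent vertex, and some trails with both ends at frequent vertices. We denote the number of the former by $\kappa(\rho)$. The latter are the edges of an $n$-regular graph $D_\rho$ on the $2s$ frequent vertices. We define
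\begin{equation}
\label{eq:c}
c_\alpha(w)=\frac{1}{t_n^{\,s}}\sum_\rho N_0^{\kappa(\rho)}\,m(D_\rho)
\prod_{y\text{ rare}}W_{n_y}(\rho_y,\rho_{y^{-1}};N_0).
\end{equation}
If there is no rare generator, this is simply $m(D(w))/t_n^{\,s}$.

Let $R^{\mathrm{top}}(N)$ be the result of replacing $W_n$ by the constant kernel $1/(t_n[N]_n)$ in (\ref{eq:expansion}), for every frequent generator.

\begin{prop}
\label{prop:laurent}
The function $([N]_n)^{s-1}R^{\mathrm{top}}(N)$ is regular at $N_0$, where its value is $c_\alpha(w)$. The difference $R_w^{(\alpha)}-R^{\mathrm{top}}$ has a pole of order at most $\max(s-2,0)$ at $N_0$.
\end{prop}

\begin{proof}
In $R^{\mathrm{top}}$, the coefficient of $N^{f(\sigma)}$ does not depend on the transitions at the frequent vertices. Summing over these first, we obtain
$$
R^{\mathrm{top}}(N)=\frac{1}{(t_n[N]_n)^s}\sum_\rho N^{\kappa(\rho)}Z_{D_\rho}(N)
\prod_{y\text{ rare}}W_{n_y}(\rho_y,\rho_{y^{-1}};N).
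$$
The first assertion now follows from Lemmas~\ref{lem:martin} and~\ref{lem:kernel}.

For each frequent generator, write $W_n$ as the sum of the constant kernel and a kernel that is regular at $N_0$. Multiplying out gives $R_w^{(\alpha)}=\sum_SR_S$, where $S$ is the set of frequent generators that receive the constant kernel. The full set gives $R^{\mathrm{top}}$, and $R_\emptyset$ is regular at $N_0$.

Suppose that $x\in S$, and fix the transitions at all vertices other than the vertex $x$. They turn $D(w)$ into one vertex with $n$ loops, together with some closed trails. The coefficient of $N^{f(\sigma)}$ in $R_S$ is independent of $\sigma_x$. By Lemma~\ref{lem:moves}, the sum over $\sigma_x$ therefore produces a factor $[N]_n$. Since $N_0$ is a simple zero of $[N]_n$, the pole of $R_S$ has order at most $|S|-1$. This proves the second assertion.
\end{proof}

\begin{prop}
\label{prop:sign}
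Suppose that $w$ satisfies \emph{(A)}. Then $(-1)^{L-sn}c_\alpha(w)\ge0$, and the inequality is strict if and only if $w$ satisfies \emph{(B)}.
\end{prop}

\begin{proof}
By (A), every edge has a frequent end, so $\kappa(\rho)=0$ for all $\rho$. The sum of $n_y$ over the rare generators is $L-sn$. By Lemma~\ref{lem:kernel}, the product in (\ref{eq:c}) is non-zero and has sign $(-1)^{L-sn}$. Thus $(-1)^{L-sn}c_\alpha(w)$ is a linear combination of the numbers $m(D_\rho)\ge0$ with positive coefficients.

The graph $D_\rho$ is obtained by splitting off the rare vertices one after another. Each new edge has frequent ends, so no loop ever appears at a rare vertex. If (B) holds, we apply Theorem~\ref{thm:split} at every step. We obtain a $\rho$ for which $\lam_{D_\rho}(u,u')\ge2n$ for all $u\ne u'$, and then $m(D_\rho)>0$ by Proposition~\ref{prop:positive}. If (B) fails, then every $D_\rho$ has a cut with fewer than $2n$ edges, and all $m(D_\rho)$ vanish.
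\end{proof}

\begin{thm}
\label{thm:unitary}
Let $w$ be a cyclically reduced word with $n\ge2$.
\begin{enumerate}
\item If $s\ge2$, then (\ref{eq:intromain}) holds for $\alpha=1$.
\item If $s=1$, then $R_w^{(1)}$ is regular at $n-1$, and (\ref{eq:introjump}) holds.
\end{enumerate}
In both cases, $c_1(w)\ne0$ if $w$ satisfies \emph{(A)} and \emph{(B)}.
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:laurent}, and the last assertion is Proposition~\ref{prop:sign}.

To prove (2), we substitute (\ref{eq:Wg}) into (\ref{eq:expansion}). This gives $R_w^{(1)}=\sum_\Lambda T_\Lambda$, where $\Lambda=(\lam_x)$ assigns a partition of $n_x$ to each generator. Let $\Lambda'$ be obtained by transposing all the partitions. We claim that
\begin{equation}
\label{eq:transpose}
T_{\Lambda'}(N)=T_\Lambda(-N).
\end{equation}
Changing one transition by a transposition either merges two directed trails or divides one into two. Hence $(-1)^{f(\sigma)}\prod_v\sgn\sigma_v$ is independent of $\sigma$. Consider the system that pairs each letter of $w$ with the corresponding inverse letter of $w^{-1}$. It has $\sigma_x=\sigma_{x^{-1}}$ for every $x$, and its trails are the $L$ pairs of opposite edges. Therefore
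$$
\prod_v\sgn\sigma_v=(-1)^{L+f(\sigma)}
$$
for all $\sigma$. Transposing $\lam$ multiplies the coefficient of a permutation in $P_\lam$ by its sign, and $C_{\lam'}(N)=(-1)^{|\lam|}C_\lam(-N)$. Since $\sum_xn_x=L$, equation (\ref{eq:transpose}) follows.

Let $x$ be the frequent generator. The only partition in $\Lambda$ that can have more than $n-1$ rows is $\lam_x=(1^n)$. By Lemma~\ref{lem:expansion}, the terms with $\lam_x\ne(1^n)$ are regular at $n-1$, and their values add up to the integral over $U(n-1)^r$. By (\ref{eq:transpose}), the remaining terms add up to $R^{\mathrm{top}}(-N)$. According to Proposition~\ref{prop:laurent}, this function is regular at $N=n-1$, where its value is $c_1(w)$.
\end{proof}

\begin{ex}
\label{ex:surface}
Let $w$ be a surface word in $r\ge2$ generators, namely $x_1^2\cdots x_r^2$ or $[x_1,x_2]\cdots[x_{r-1},x_r]$. Then $n=2$, $s=r$, and $\Wh(w)$ is a cycle of length $2r$. As long as there are more than two vertices, one transition at a vertex creates loops and the other shortens the cycle. For two vertices both transitions contribute. Thus $m(D(w))=2$ and $c_1(w)=2^{1-r}$.

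On the other hand, the formulas of Frobenius and Schur, applied to the adjoint representation of $SU(N)$, give
$$
R_w^{(1)}(N)=1+(N^2-1)^{1-r}.
$$
The leading term at $N=-1$ agrees with that of $2^{1-r}\big(N(N+1)\big)^{1-r}$, as (\ref{eq:intromain}) requires.
\end{ex}

\begin{ex}
Let $w=x^pyx^qy^{-1}$, with $pq\ne0$ and $n=|p|+|q|\ge3$. Here $s=1$, and each rare vertex of $\Wh(w)$ is joined once to $x$ and once to $x^{-1}$. Exactly one $\rho$ creates no loop. It satisfies $\rho_y=\rho_{y^{-1}}$ and $m(D_\rho)=n!$. Since $W_2(\sigma,\sigma;N)=1/(N^2-1)$, we obtain
$$
c_1(w)=\frac{1}{n(n-2)}.
$$
\end{ex}

\section{Integrals over the orthogonal and symplectic groups}
\label{sect:real}

In the real case an entry cannot be distinguished from its conjugate, and permutations are replaced by pairings. Throughout this section $\alpha=2$. Let $\mathcal{M}_d$ be the set of pairings of $\{1,\dots,2d\}$, so that $|\mathcal{M}_d|=t_d$. The union of two pairings $\sigma$ and $\tau$ is a disjoint union of cycles, whose number we denote by $\ell(\sigma,\tau)$. Let $G_d(N)$ be the matrix with entries $N^{\ell(\sigma,\tau)}$. It commutes with the action of $\mathfrak{S}_{2d}$ on $\mathbb{R}[\mathcal{M}_d]$.

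We use three known facts \cite{CS,CM,ZJ}. First, $\mathbb{R}[\mathcal{M}_d]$ is the direct sum of the irreducible representations with diagrams $2\lam$, one for each $\lam\vdash d$. On the summand $2\lam$, the matrix $G_d(N)$ acts as the scalar
\begin{equation}
\label{eq:zonal}
\prod_{(i,j)\in\lam}(N+2j-i-1).
\end{equation}
Second, for $\sigma_0=\{1,2\}\cdots\{2d-1,2d\}$ we have
\begin{equation}
\label{eq:oddJM}
G_d(N)\,\sigma_0=\prod_{i=1}^d(N+J_{2i-1})\,\sigma_0.
\end{equation}
Third, let $W_d(\sigma,\tau;N)$ now denote the entries of $G_d(N)^{-1}$. For $N\ge d$, the integral of $\prod_{a=1}^{2d}O_{i_aj_a}$ over $O(N)$ is the sum of $W_d(\sigma,\tau;N)$ over all $\sigma$ and $\tau$ such that $j_a$ is constant on the pairs of $\sigma$ and $i_a$ is constant on the pairs of $\tau$.

Since $(\tr w)^2=\tr w\cdot\tr w^{-1}$, the proof of Lemma~\ref{lem:expansion} applies with the directions of the edges ignored. It shows that $R_w^{(2)}$ is given by the right-hand side of (\ref{eq:expansion}), where $D(w)$ is now of type $2$.

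\begin{lem}
\label{lem:realkernel}
Both assertions of Lemma~\ref{lem:kernel} hold for $\alpha=2$.
\end{lem}

\begin{proof}
If $\lam$ has at most $n$ boxes, then (\ref{eq:zonal}) vanishes at $N_0=2-2n$ only for $\lam=(n)$. The corresponding summand is the trivial representation. Its eigenvalue is $[N]_n$, and every entry of the projection onto it is $1/t_n$. This proves the first assertion and the regularity in the second.

Let $d<n$, and put $Q=\prod_{i=1}^d(N_0+J_{2i-1})$. The coefficients of $J_{2i-1}$ are non-negative and have sum $2i-2<|N_0|$, so $Q$ can be inverted by geometric series. Since $Q$ commutes with $G_d(N_0)$, equation (\ref{eq:oddJM}) gives $G_d(N_0)^{-1}\sigma_0=Q^{-1}\sigma_0$. Hence
$$
(-1)^dG_d(N_0)^{-1}\sigma_0=\prod_{i=1}^d\sum_{k\ge0}\frac{J_{2i-1}^k}{|N_0|^{k+1}}\;\sigma_0.
$$
By (\ref{eq:oddJM}) with $N=1$, every pairing occurs in $\prod_i(1+J_{2i-1})\sigma_0$. Thus all the coefficients on the right are positive. The group $\mathfrak{S}_{2d}$ acts transitively on $\mathcal{M}_d$, so the same is true of every column of $(-1)^dG_d(N_0)^{-1}$.
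\end{proof}

The proofs of Propositions~\ref{prop:laurent} and~\ref{prop:sign} use only the expansion (\ref{eq:expansion}), the two properties of the kernel, and Section~\ref{sect:graph}. They therefore hold for $\alpha=2$, with $c_2(w)$ defined by (\ref{eq:c}).

\begin{thm}
\label{thm:real}
Let $w$ be a cyclically reduced word with $n\ge2$ and $s\ge2$. Then (\ref{eq:intromain}) holds for $\alpha=2$. If $w$ satisfies \emph{(A)} and \emph{(B)}, then $R_w^{(2)}$ has a pole of order exactly $s-1$ at $N=2-2n$.
\end{thm}

No new computation is needed for the group $Sp(N)\subset U(2N)$. Magee and Puder \cite{MP2} proved that, for all large $N$,
\begin{equation}
\label{eq:duality}
\int_{Sp(N)^r}(\tr w)^2\,d\mu=R_w^{(2)}(-2N).
\end{equation}
This is the counterpart for Haar measure of the duality between real and quaternionic Gaussian integrals \cite{MW}.

\begin{ex}
Consider again the surface words of Example~\ref{ex:surface}. As long as there are more than two vertices, two of the three transitions at a vertex shorten the doubled cycle and the third creates loops. For two vertices all three contribute. Hence $m(D(w))=3\cdot2^{2r-2}$ and $c_2(w)=(4/3)^{r-1}$. The formulas of Frobenius and Schur give
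$$
R_w^{(2)}(N)=1+\left(\frac{N(N-1)}{2}\right)^{1-r}+\left(\frac{(N-1)(N+2)}{2}\right)^{1-r}.
$$
The leading term at $N=-2$ agrees with that of $(4/3)^{r-1}\big(N(N+2)\big)^{1-r}$.
\end{ex}

\section{Words that do not preserve Haar measure}
\label{sect:words}

We now return to the question raised in the introduction. The standard representations of $U(N)$, $SU(N)$, $O(N)$ and $Sp(N)$ are irreducible, and so is that of $SO(N)$ for $N\ge3$. If $w$ is measure preserving on one of these groups, then the mean of $|\tr w|^2$ is therefore equal to $1$.

\begin{thm}
\label{thm:main}
Let $w$ be a cyclically reduced word with $n\ge2$ that satisfies \emph{(A)} and \emph{(B)}.
\begin{enumerate}
\item If $s\ge2$, then $w$ is measure preserving on at most finitely many of the groups $U(N)$, $SU(N)$, $O(N)$, $SO(N)$ and $Sp(N)$.
\item If $s=1$, then either $w$ is not measure preserving on $U(n-1)$, or it is measure preserving on at most finitely many of the groups $U(N)$.
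\end{enumerate}
The same conclusions hold for every word in the $\Aut(F_r)$-orbit of $w$.
\end{thm}

\begin{proof}
Let $s\ge2$. By Theorems~\ref{thm:unitary} and~\ref{thm:real}, each of the rational functions $R_w^{(1)}$ and $R_w^{(2)}$ has a pole. Hence each takes the value $1$ only finitely often. This settles $U(N)$ and $O(N)$, and also $Sp(N)$ by (\ref{eq:duality}). The function $|\tr w|^2$ is unchanged when the matrices are multiplied by scalars of modulus one, so its integrals over $SU(N)^r$ and $U(N)^r$ agree. The groups $SO(N)$ and $O(N)$ have the same invariant tensors of degree less than $N$, so their integrals agree for $N>2n$. This proves (1).

Let $s=1$, and suppose that $w$ is measure preserving on infinitely many $U(N)$. Then $R_w^{(1)}$ is identically $1$. By (\ref{eq:introjump}), the mean of $|\tr w|^2$ on $U(n-1)^r$ is $1-c_1(w)\ne1$. This proves (2).

Finally, a Nielsen transformation preserves the Haar measure of $G^r$. Thus words in the same orbit induce the same measure on $G$.
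\end{proof}

Our first application is to a class of words for which the hypotheses follow from minimality of length.

\begin{cor}
\label{cor:hub}
Let $w\ne1$ have minimal length in its $\Aut(F_r)$-orbit. Suppose that there is a generator $x$ such that, of any two cyclically consecutive letters of $w$, at least one is $x^{\pm1}$. Then $w$ is measure preserving on every $U(N)$ if and only if it is primitive.
\end{cor}

\begin{proof}
A word in which $x$ occurs exactly once is primitive, so we may assume that $n_x\ge2$. It suffices to verify (A) and (B). Since $n_x\ge L/2$, the generator $x$ is frequent, and (A) holds.

Let $X$ be a set of vertices of $\Wh(w)$ that contains a letter $a$ but not $a^{-1}$. The Whitehead automorphism determined by $X$ and $a$ changes the cyclic length of $w$ by $\partial X-n_a$, where $\partial X$ is computed in $\Wh(w)$ \cite[Ch.~I, \S4]{LS}. By minimality, $\partial X\ge n_a$. If $s=1$, this is (B).

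If $s>1$, then $w$ involves just one other generator $y$, and the letters $x^{\pm1}$ and $y^{\pm1}$ alternate. The only cut that does not separate a letter from its inverse is the one defined by $\{x,x^{-1}\}$, and it has $2n$ edges. So (B) holds in this case as well.
\end{proof}

For balanced words condition (A) is vacuous, and we show that (B) almost always holds. Fix $r\ge2$. Let $\mathcal{B}_n$ be the set of cyclically reduced words in $F_r$ in which every generator occurs $n$ times. Let $\mathcal{B}'_n\subset\mathcal{B}_n$ consist of those words in which every $x_i$ occurs $\lceil n/2\rceil$ times and every $x_i^{-1}$ occurs $\lfloor n/2\rfloor$ times. For odd $n$, all the exponent sums of a word in $\mathcal{B}'_n$ are equal to $1$, so the word is measure preserving on every compact abelian group.

\begin{cor}
\label{cor:generic}
Let $r\ge2$. There is an $\eta>0$ such that, for all large $n$, the following holds for all but a proportion $e^{-\eta n}$ of the words $w\in\mathcal{B}_n$, and also for all but a proportion $e^{-\eta n}$ of the words $w\in\mathcal{B}'_n$. The functions $R_w^{(1)}$ and $R_w^{(2)}$ have poles of order $r-1$ at $1-n$ and $2-2n$, respectively, and $w$ is measure preserving on at most finitely many of the groups $U(N)$, $SU(N)$, $O(N)$, $SO(N)$ and $Sp(N)$.
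\end{cor}

\begin{proof}
Put $L=rn$. A uniformly random reduced word is a stationary irreducible Markov chain on the $2r$ letters, in which each reduced pair has frequency $1/(2r(2r-1))$. An edge of $\Wh(w)$ between two given vertices can arise from two different pairs. Fix $\varepsilon>0$. By the large deviation bound for finite Markov chains, there is a $\gamma>0$ with the following property. With at most $O\big((2r-1)^Le^{-\gamma L}\big)$ exceptions, a cyclically reduced word of length $L$ has at least $(1-\varepsilon)n/(2r-1)$ edges between any two distinct vertices of its Whitehead graph.

Let $w\in\mathcal{B}_n$ be non-exceptional. A cut with a single vertex on one side has exactly $n$ edges. Every other cut has at least
$$
2(2r-2)\,\frac{(1-\varepsilon)n}{2r-1}\ge\frac43(1-\varepsilon)n
$$
edges. Taking $\varepsilon=1/4$, we see that (B) holds. The conclusions for $w$ follow from Theorems~\ref{thm:unitary}, \ref{thm:real} and~\ref{thm:main}.

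It remains to show that $|\mathcal{B}'_n|\ge(2r-1)^{L-o(L)}$. Let $\ell=\lfloor L^{2/3}\rfloor$. The number of occurrences of a given letter in a random reduced word of length $L-\ell$ has variance $O(L)$. Hence a proportion bounded away from zero of these words $u$ begin and end with $x_1$, and contain each of the $2r$ letters $(L-\ell)/(2r)+O(L^{3/5})$ times. For large $L$, each such $u$ can be completed to a cyclically reduced word
$$
u\;x_1^{a_1}\cdots x_r^{a_r}\;x_1^{-b_1}\cdots x_r^{-b_r}\in\mathcal{B}'_n,
$$
with all $a_i$ and $b_i$ positive. Different words $u$ give different completions, and the required bound follows.
\end{proof}

\begin{rem}
Theorem~\ref{thm:unitary} gives a necessary condition for an arbitrary word. If $w$ is measure preserving on every $U(N)$, then the sum (\ref{eq:c}) with $\alpha=1$ vanishes for every cyclically reduced word in the orbit of $w$ with $n\ge2$. Since $N_0$ is negative, each closed trail among the rare vertices changes the sign of a term. We do not know how to rule out cancellation in that case.
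\end{rem}

\end{document}
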